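# Support sets and biorthogonal systems: two problems of Todorcevic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is consistent that a Banach space of density ω₂ has no support set. This settles a problem of Todorcevic. We also study his question whether, under the P-ideal dichotomy, 𝔟 > ω₁ is equivalent to the existence of uncountable biorthogonal systems in all nonseparable spaces. We prove the equivalence for spaces with weak\* sequentially compact dual ball. We prove it for all spaces if any one of 𝔰, cov(𝓜), cov(𝓝) exceeds ω₁. Finally, we show that 𝔟 = ω₁, and hence CH, yields a nonseparable space without support sets.

## 1. Introduction

Banach spaces are real. A sequence $(x_\alpha,f_\alpha)_{\alpha<\omega_1}$ in $X\times X^*$ with $f_\alpha(x_\alpha)=1$ is called

- *ε-biorthogonal* if $|f_\alpha(x_\beta)|\le\varepsilon$ for $\alpha\ne\beta$, and *biorthogonal* if this holds with $\varepsilon=0$;
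- *semi-biorthogonal* if $f_\beta(x_\alpha)=0$ and $f_\alpha(x_\beta)\ge0$ for $\alpha<\beta$.

A *support set* is a nonempty closed convex set $C$ such that every point of $C$ minimizes over $C$ some functional that is not constant on $C$. Rolewicz [R] showed that separable spaces have no support sets, and asked whether every nonseparable space has one. Borwein and Vanderwerff [BV] proved that $X$ has a support set if and only if it has a semi-biorthogonal sequence of length ω₁.

We consider Problems 19 and 17 of the list [DLT]. Here PID is the P-ideal dichotomy, stated in Section 3.

> **Problem I** (Todorcevic [T2]). Does every Banach space of density greater than ω₁ have a support set?
>
> **Problem II.** Under PID, is 𝔟 > ω₁ equivalent to the statement that every nonseparable Banach space has an uncountable biorthogonal system?

### Previous results

Every $C(K)$ space of density greater than ω₁ has a support set [T2]. Spaces of density ω₁ without support sets consistently exist [K1, LT], and [DJ] gives a partial result from CH. Brech and Koszmider [BK] forced a space of density ω₂ without uncountable biorthogonal systems. It is a $C(K)$ space, so it has a support set.

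If 𝔟 = ω₁, some nonseparable Asplund space has no uncountable biorthogonal system [T1]. Under PID and $\mathrm{MA}_{\omega_1}$, every space of density ω₁ has a quotient with a basis of length ω₁, and hence an uncountable biorthogonal system [T2]. Brech and Todorcevic solved Problem II for Asplund spaces; see [RT, Theorem 2] and [Br].

Lopez [L], following [LT], used ◇ to construct a space with an uncountable ε-biorthogonal system and no uncountable τ-biorthogonal system for $\tau<\varepsilon/(1+\varepsilon)$.

### New results

**Theorem A.** *There is a proper ω₂-cc forcing that adds a Banach space of density ω₂ with no support set. Its dual is isometric to $\ell_1(\omega_2)$.*

Spaces of density greater than 𝔠 have uncountable biorthogonal systems [K2, Theorem 2.1], so CH gives a positive answer to Problem I. Thus Problem I is independent of ZFC.

Let cov\*(𝒵) be the least size of a family of density-zero subsets of ℕ such that every infinite set has infinite intersection with some member.

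**Theorem B.** *Assume PID and 𝔟 > ω₁. Let $X$ be nonseparable, and suppose that at least one of the following holds:*

*(a) $X^*$ has a weak\* sequentially compact subset that is not weak\* metrizable;*

*(b) one of 𝔰, cov(𝓜), cov(𝓝), cov\*(𝒵) is greater than ω₁.*

*Then $X$ has an uncountable biorthogonal system. If $X$ has density ω₁, it also has a quotient with a monotone Schauder basis of length ω₁.*

**Theorem C.** *Assume 𝔟 = ω₁.*

1. *Some isometric predual of $\ell_1(\omega_1)$ has no support set.*
2. *For each $\varepsilon\in(0,1)$, some such predual has an uncountable ε-biorthogonal system but no uncountable τ-biorthogonal system for any $\tau<\varepsilon$.*

The spaces in Theorem C are nonseparable and Asplund, so their dual balls are weak\* sequentially compact. Theorems B and C therefore give the following.

**Corollary D.** *Under PID the following are equivalent:*

1. *𝔟 > ω₁;*
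2. *every nonseparable space with weak\* sequentially compact dual ball has an uncountable biorthogonal system;*
3. *every such space has a support set.*

*If (b) holds, the restriction on the dual ball can be removed.*

Theorem B contains the Brech–Todorcevic theorem, and it replaces $\mathrm{MA}_{\omega_1}$ in Todorcevic's theorem by, for example, min{𝔟, 𝔰} > ω₁. Theorem C(2) weakens the hypothesis of [L] and closes the gap between its constants.

I do not settle Problem II completely. The remaining case is that 𝔟 > ω₁ while all four cardinals in (b) equal ω₁.

## 2. A space of density ω₂ without support sets

We use finite triangular systems as in [LT], countable models as side conditions in the manner of Todorcevic and Koszmider, and an asymmetric amalgamation as in [BK]. The new point is an amalgamation with a negative coefficient that preserves a uniform bound over every side condition.

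### 2.1. Amalgamation

Let $(u_\alpha)$ be the unit vectors of $c_{00}(\omega_2)$, and put $V_D=\operatorname{span}\{u_\alpha:\alpha\in D\}$. A *system* on a finite set $D\subseteq\omega_2$ is a family $(h_\gamma)_{\gamma\in D}$ in $V_D^*$ such that all $h_\gamma(u_\alpha)$ are rational, $h_\gamma(u_\gamma)=1$, and $h_\gamma(u_\alpha)=0$ for $\alpha<\gamma$.

Let $S\subseteq D$ and let $g$ be a functional defined at least on $V_S$. There is a unique combination
$$E_Sg=\sum_{\sigma\in S}c_\sigma h_\sigma$$
that agrees with $g$ on $V_S$. Put $|g|_S=\sum|c_\sigma|$. This is the norm of $g|V_S$ when $V_S$ is normed by $\max_{\sigma\in S}|h_\sigma(x)|$. Triangularity gives:

**(T)** If $T$ is an initial segment of $S$, the coefficients $c_\sigma$ with $\sigma\in T$ are those of $E_Tg$. In particular, they vanish if $g$ vanishes on $V_T$.

Call $S$ *good* if $|h_\gamma|_S\le\frac12$ for all $\gamma\in D\setminus S$.

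Let $h^0,h^1$ be systems on $D_0,D_1$, and put $R=D_0\cap D_1$. Call the systems *aligned* if:

- there is an increasing bijection $\alpha\mapsto\alpha'$ from $D_0$ onto $D_1$ that fixes $R$ pointwise and satisfies $\alpha\le\alpha'$;
- $h^0_\gamma(u_\alpha)=h^1_{\gamma'}(u_{\alpha'})$ for all $\gamma,\alpha\in D_0$;
- $R$ is good in $D_1$.

Write $E^i_R$ for the operator $E_R$ of $h^i$, and $g'$ for the copy on $V_{D_1}$ of $g\in V_{D_0}^*$. Put $D=D_0\cup D_1$. Extend $g\in V_{D_i}^*$ to $J_ig\in V_D^*$ by
$$J_0g=\tfrac65E^1_Rg-\tfrac15g'\ \text{ on }V_{D_1},\qquad J_1g=E^0_Rg\ \text{ on }V_{D_0}.\tag{1}$$
Both formulas agree with $g$ on $V_R$, and $J_0h^0_\rho=J_1h^1_\rho$ for $\rho\in R$. We may therefore define the *amalgam* by $h_\gamma=J_ih^i_\gamma$ for $\gamma\in D_i$. It is a system, by (T) and the inequality $\alpha\le\alpha'$. Since $R$ is good,
$$|h_\gamma|_{D_0}\le\tfrac12\quad(\gamma\in D_1\setminus R),\qquad |h_\alpha|_{D_1}\le\tfrac45\quad(\alpha\in D_0\setminus R).\tag{2}$$

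**Lemma 1.** *The following sets are good in the amalgam:*

*(i) every good subset $S$ of $D_0$;*

*(ii) every good subset $S$ of $D_1$ such that $S\cap R$ is an initial segment of $S$;*

*(iii) every $S=S_0\cup S_1$, where $S_0$ is an initial segment of $D_0$, $S_1$ is good in $D_1$, and $S_0\cap R=S_1\cap R$.*

*Proof.* Part (i) follows from (2), because $|h_\alpha|_S\le1$ for all $\alpha\in D_0$.

For the other parts, note that if $\alpha\in D_0\setminus R$, then on $V_{D_1}$
$$h_\alpha=\tfrac65k-\tfrac15g,\qquad g=h^1_{\alpha'},\qquad k=E^1_Rg=\sum_{\rho\in R,\ \rho>\alpha'}c_\rho h^1_\rho,\qquad\sum|c_\rho|\le\tfrac12.$$
Suppose that $W$ is good in $D_1$ and contains no $\rho\in R$ above $\alpha'$. Then $|k|_W\le\frac14$ and $|g|_W\le1$, so
$$|h_\alpha|_W\le\tfrac65\cdot\tfrac14+\tfrac15=\tfrac12.\tag{3}$$

(ii) Only the indices $\alpha\in D_0\setminus R$ need checking. If $\alpha'\in S$, then $S\cap R$ lies below $\alpha'$, and (3) applies with $W=S$.

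Suppose $\alpha'\notin S$. Put $T=S\cap R$ and $N(f)=|f|_S-|f|_T$. By (T), $N$ is a seminorm. The functionals $g,k,h_\alpha$ agree on $V_T$. Let $a=|g|_T$. Goodness of $S$ gives $0\le N(g)\le\frac12-a$.

For every $\rho\in R$ we have $|h_\rho|_T+2N(h_\rho)\le1$. Indeed, equality holds if $\rho\in T$, and otherwise $\rho\notin S$, so $|h_\rho|_S\le\frac12$. Hence $a+2N(k)\le\frac12$. It follows that
$$|h_\alpha|_S\le a+\tfrac65N(k)+\tfrac15N(g)\le a+\tfrac45\left(\tfrac12-a\right)\le\tfrac12.$$

(iii) Suppose $f\in V_{D_1}^*$ vanishes on $V_{R\cap S_0}$. By (T), $E_R^0f$ involves only indices above $S_0$, so $J_1f$ vanishes on $V_{S_0}$. Applying this to $f-E^1_{S_1}f$ for arbitrary $f$ gives
$$|J_1f|_S=|f|_{S_1}\qquad(f\in V_{D_1}^*).$$
This handles every index in $D_1\setminus S$.

Now let $\alpha\in D_0\setminus(R\cup S_0)$ and $f=h_\alpha|V_{D_1}$. Since $\alpha$ lies above $S_0$, both $h_\alpha$ and $J_1f$ vanish on $V_{S_0}$. They therefore agree on $V_S$, and $|h_\alpha|_S=|f|_{S_1}$. Finally, $S_1\cap R=S_0\cap R$ lies below $\alpha$, so (3) applies with $W=S_1$. ∎

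### 2.2. The forcing

Fix injections $e_\beta:\beta\to\omega_1$ for $\beta<\omega_2$. Call a countable set $A\subseteq\omega_2$ *admissible* if $\delta_A=A\cap\omega_1$ is an ordinal and $A\cap\beta=e_\beta^{-1}[\delta_A]$ for every $\beta\in A$. For admissible $A,B$,
$$\delta_A\le\delta_B\ \Longrightarrow\ A\cap B\text{ is an initial segment of }A.\tag{4}$$

A condition of ℙ is a triple $p=(D_p,h^p,\mathcal A_p)$, where $h^p$ is a system on $D_p$ and $\mathcal A_p$ is a finite family of admissible sets, such that:

- **(P1)** $D_p\cap A$ is good for every $A\in\mathcal A_p$;
- **(P2)** if $A,B\in\mathcal A_p$ and $\delta_A<\delta_B$, then $\operatorname{otp}A<\delta_B$.

Put $q\le p$ if $D_q\supseteq D_p$, $\mathcal A_q\supseteq\mathcal A_p$, $h^q_\gamma$ extends $h^p_\gamma$ for $\gamma\in D_p$, and
$$|h^q_\gamma|_{D_p}\le\tfrac45\qquad(\gamma\in D_q\setminus D_p).\tag{5}$$
This relation is transitive, since $q\le p$ implies $|g|_{D_p}\le|g|_{D_q}$ for every $g$.

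A *model* will mean a countable $M\prec H(\chi)$, with χ large, that contains ℙ and $(e_\beta)_\beta$. For every model, $M\cap\omega_2$ is admissible.

**Lemma 2.** *Let $M$ be a model, let $\mathcal D\in M$ be a subset of ℙ, and let $q\in\mathcal D$ satisfy $M\cap\omega_2\in\mathcal A_q$. Then there is $q_0\in\mathcal D\cap M$ such that $h^{q_0},h^q$ are aligned, and their amalgam together with $\mathcal A_{q_0}\cup\mathcal A_q$ is a condition extending both.*

*Proof.* Put $\delta=M\cap\omega_1$ and $R=D_q\cap M$. Call $A\in\mathcal A_q$ *low* if $\delta_A<\delta$. By (P2), low sets have order type less than δ. List $D_q\setminus R$ as $\beta_1<\dots<\beta_n$, and let $\beta_i^*\le\omega_2$ be the least ordinal of $M$ above $\beta_i$.

Let $Q$ be the set of $s\in\mathcal D$ such that:

- $|D_s|=|D_q|$, the set $R$ is contained in $D_s$ and occupies the same positions as in $D_q$, and $h^s,h^q$ have the same matrix;
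- the $i$-th element of $D_s\setminus R$ is below $\beta_i^*$ for each $i$;
- for each low $A$, some $B\in\mathcal A_s$ has $(\delta_B,\operatorname{otp}B)=(\delta_A,\operatorname{otp}A)$.

All parameters of this definition lie in $M$, so $q\in Q\in M$.

The set $D_q\setminus R$ misses every countable set that belongs to $M$. By elementarity, every countable set is missed by $D_s\setminus R$ for some $s\in Q$. Thus $M$ contains a sequence $(s_\xi)_{\xi<\omega_1}$ in $Q$ with the sets $D_{s_\xi}\setminus R$ pairwise disjoint. Passing to a subsequence in $M$, we may assume that for each $i$ their $i$-th elements increase with ξ.

For each low $A$ and each $i$, the set of $\xi<\delta$ for which this $i$-th element lies in $A$ has order type at most $\operatorname{otp}A<\delta$. Since δ is closed under natural sums, finitely many such sets cannot cover δ. Choose $\xi<\delta$ outside all of them, and put $q_0=s_\xi\in M$.

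Write $D_0=D_{q_0}$ and $D_1=D_q$. Then $D_0\subseteq M$ and $D_0\cap D_1=R$. The $i$-th element of $D_0\setminus R$ lies in $M\cap\beta_i^*$, so it is below $\beta_i$. The set $R$ is good by (P1). Hence the systems are aligned.

To check (P1) for the amalgam, consider $S=A\cap(D_0\cup D_1)$.

- If $A\in\mathcal A_{q_0}$, then $A\subseteq M$. So $S=A\cap D_0$, and Lemma 1(i) applies.
- If $A\in\mathcal A_q$ is low, then $S=A\cap D_1$ by the choice of ξ. By (4), $A\cap M$ is an initial segment of $A$, and Lemma 1(ii) applies.
- If $A\in\mathcal A_q$ is not low, then by (4), $A\cap M$ is an initial segment of $M\cap\omega_2$. Lemma 1(iii) applies with $S_i=A\cap D_i$.

For (P2), the pair $(\delta_A,\operatorname{otp}A)$ of each low $A$ already occurs in $\mathcal A_{q_0}$. The other members of $\mathcal A_q$ have $\delta_A\ge\delta$, while all members of $\mathcal A_{q_0}$ have order type below δ. Finally, (2) gives (5) for both extensions. ∎

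**Lemma 3.** *ℙ is proper and ω₂-cc.*

*Proof.* If $p\in M$, adding $M\cap\omega_2$ to $\mathcal A_p$ gives a condition $p^M\le p$. By Lemma 2, it is $(M,\mathbb P)$-generic.

Now let $(p_\alpha)_{\alpha<\omega_2}$ be conditions, and consider the countable sets $U_\alpha=D_{p_\alpha}\cup\bigcup\mathcal A_{p_\alpha}$. By Fodor's lemma, there are β and a stationary set of ordinals $\alpha>\beta$ of cofinality ω₁ with $U_\alpha\cap\alpha\subseteq\beta$. Shrinking this set, we can fix $R=D_{p_\alpha}\cap\alpha$, the matrix of $h^{p_\alpha}$, and the finite set of pairs $(\delta_A,\operatorname{otp}A)$.

Choose $\alpha_0<\alpha_1$ in this set with $U_{\alpha_0}\subseteq\alpha_1$. Each tail $D_{p_{\alpha_i}}\setminus R$ misses $U_{\alpha_{1-i}}$. Take the union of the two conditions, with all matrix entries between the two tails equal to zero. Since $R$ lies below both tails, a functional indexed by one tail vanishes on the whole domain of the other condition. So the union satisfies (P1), (P2) and (5), and it is a common extension. ∎

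### 2.3. Proof of Theorem A

By Lemma 3, all cardinals are preserved. Let $G$ be generic and put $\Gamma=\bigcup_{p\in G}D_p$. Any ordinal above $D_p\cup\bigcup\mathcal A_p$ can be added to $D_p$, with new off-diagonal entries zero. Hence $|\Gamma|=\omega_2$.

The conditions in $G$ determine functionals $h_\gamma$ on $V_\Gamma$. Let $X$ be the completion of $V_\Gamma$ under
$$\|x\|=\sup_{\gamma\in\Gamma}|h_\gamma(x)|.$$
By (5), if $p\in G$ and $x\in V_{D_p}$, this supremum is attained in $D_p$. So $|f|_{D_p}$ is the norm of $f|V_{D_p}$. The vectors $u_\gamma$ are 1-separated, so $X$ has density ω₂.

**The dual.** Finite combinations satisfy $\|\sum c_\gamma h_\gamma\|=\sum|c_\gamma|$. We show that they are dense in $X^*$. Let $\|f\|=1$, and choose $p\in G$ with $|f|_{D_p}>1-\varepsilon$. For $q\le p$ in $G$, write $E_{D_q}f=\sum b_\gamma h_\gamma$ and put $t=\sum_{\gamma\notin D_p}|b_\gamma|$. By (5),
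$$1-\varepsilon<|f|_{D_p}\le1-t+\tfrac45t,$$
so $t<5\varepsilon$. On $V_{D_q}$ we have
$$f-E_{D_p}f=\sum_{\gamma\in D_q\setminus D_p}b_\gamma(h_\gamma-E_{D_p}h_\gamma),$$
which has norm at most $\frac95t<9\varepsilon$. Since $q$ was arbitrary, $\|f-E_{D_p}f\|\le9\varepsilon$. Thus $X^*=\ell_1(\Gamma)$.

**There is no support set.** Suppose that $p$ forces $(\dot x_\xi,\dot f_\xi)_{\xi<\omega_1}$ to be semi-biorthogonal. After rescaling, passing to a subsequence and extending $p$, we may assume that $p$ forces $\|\dot f_\xi\|=1$ and $\|\dot x_\xi\|\le C$ for a fixed integer $C$. Fix a rational $\varepsilon>0$ with $12(C+2)\varepsilon<1$. Take a model $M$ containing $p$ and these names, and put $\eta=M\cap\omega_1$.

Choose $q\le p^M$, a rational vector $y_1\in V_{D_q}$, and a rational combination $g_1$ of the $h_\gamma$ with $\gamma\in D_q$, such that $q$ forces
$$\|\dot x_\eta-y_1\|<\varepsilon,\qquad\|\dot f_\eta-g_1\|<\varepsilon.$$
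Let $\mathcal D$ be the set of conditions $s$ with $|D_s|=|D_q|$ that force these two inequalities for some index $\xi<\omega_1$ in place of η, using the same lists of coefficients along the increasing enumeration of $D_s$. Then $q\in\mathcal D\in M$.

Let $q_0$ and the common extension $r$ be given by Lemma 2. Let $\xi,y_0,g_0$ witness that $q_0\in\mathcal D$. We can take $\xi\in M$, so $\xi<\eta$.

In the amalgam, $g_i=J_i(g_i|V_{D_i})$. Since the two systems are isomorphic, $(E^0_Rg_1)(y_0)=(E^1_Rg_0)(y_1)$. Therefore (1) gives
$$5g_0(y_1)-6g_1(y_0)+g_1(y_1)=0.$$
On the other hand, semi-biorthogonality implies that $r$ forces
$$5\dot f_\xi(\dot x_\eta)-6\dot f_\eta(\dot x_\xi)+\dot f_\eta(\dot x_\eta)\ge1.$$
Corresponding evaluations differ by at most $(C+2)\varepsilon$. Hence $1\le12(C+2)\varepsilon$, a contradiction. By [BV], $X$ has no support set. ∎

## 3. Biorthogonal systems from PID

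An ideal $\mathcal I$ of countable subsets of a set $S$, containing the finite sets, is a *P-ideal* if any countably many of its members are contained, modulo finite sets, in a single member. PID asserts that for every P-ideal one of the following holds:

1. some uncountable subset of $S$ has all its countable subsets in $\mathcal I$;
2. $S$ is a countable union of sets that have no infinite subset in $\mathcal I$.

As in [T2], we apply PID first to null sequences and then to summable sequences. The main work is to exclude the second alternative in the first application.

In this section, topological terms for $X^*$ refer to the weak\* topology. A *gauge* is a sequence of bounded, sequentially closed sets $S_n$ with $\bigcup_nS_n=X^*\setminus\{0\}$.

**Lemma 4.** *Assume PID and $\operatorname{dens}X=\omega_1<\mathfrak b$. Then either $X^*$ has a gauge, or there are norm-one functionals $(f_\alpha)_{\alpha<\omega_1}$ with $(f_\alpha(x))_\alpha\in c_0(\omega_1)$ for every $x\in X$.*

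*Proof.* We first record a diagonal argument. Let $(f^k_j)_j$, for $k\in\mathbb N$, be uniformly bounded null sequences. For each $x$ in a dense set of size ω₁, choose $d_x(k)$ such that $|f^k_j(x)|<2^{-k}$ for $j\ge d_x(k)$. Let $d$ eventually dominate every $d_x$. Then
$$\big(f^k_j(x)\big)_{k\in\mathbb N,\ j\ge d(k)}\in c_0\qquad\text{for all }x\in X.\tag{6}$$

Consequently, the countable subsets $A$ of the unit sphere of $X^*$ such that $(f(x))_{f\in A}\in c_0(A)$ for all $x$ form a P-ideal. The first alternative of PID gives the required functionals.

In the second alternative, the sphere is an increasing union of sets $T_n$ that contain no null sequence. Let $S_n$ be the set of limits of convergent sequences from $\{tf:f\in T_n,\ 1/n\le t\le n\}$. These sets are bounded, and their union is $X^*\setminus\{0\}$.

Suppose $g_k\to g$, where $g_k=\lim_jg^k_j$ witnesses that $g_k\in S_n$. Applying (6) to $g^k_j-g_k$ gives $g^k_{d(k)}\to g$. So $S_n$ is sequentially closed. ∎

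The next lemma is a sequential variant of Chaber's theorem [Ch] on $G_\delta$ diagonals.

**Lemma 5.** *Let $K$ be a sequentially compact Hausdorff space. Suppose that the complement of the diagonal in $K^2$ is a union of sequentially closed sets $R_n$, $n\in\mathbb N$. Then $K$ is compact and metrizable.*

*Proof.* We first show that every family of sequentially closed subsets of $K$ with the finite intersection property has nonempty intersection. Extend the family to a maximal such family $\mathcal F$. A sequentially closed set that meets every member of $\mathcal F$ belongs to $\mathcal F$. Together with sequential compactness, this shows that $\mathcal F$ is closed under countable intersections.

Suppose $\bigcap\mathcal F=\emptyset$. For each $p\in K$, the sections $R_n[p]=\{q:(p,q)\in R_n\}$ cover some member of $\mathcal F$. By countable completeness, one of them, say $R_{n(p)}[p]$, meets every member of $\mathcal F$, and so belongs to $\mathcal F$. For the same reason, there is $n$ such that $P=\{p:n(p)=n\}$ meets every member of $\mathcal F$.

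Choose recursively
$$p_j\in P\cap\bigcap_{i<j}R_n[p_i].$$
Some subsequence $(p_{j_k})$ converges, say to $p$. Then the points $(p_{j_k},p_{j_{k+1}})\in R_n$ converge to $(p,p)\notin R_n$. This is a contradiction.

It follows that every sequentially closed subset of $K$ is compact. The space $K^2$ also satisfies the hypothesis of the lemma, since two pairs are distinct exactly when they differ in some coordinate. Hence each $R_n$ is compact. So $K$ is compact with a $G_\delta$ diagonal, and it is metrizable by Šneider's theorem. ∎

Apply Lemma 5 with $R_n=\{(f,g):f-g\in S_n\}$. It shows that **if $X^*$ has a gauge, then every sequentially compact subset of $X^*$ is metrizable.**

The construction of the measure in the next proof follows the idea of [KP].

**Lemma 6.** *Suppose that $X$ is nonseparable and $X^*$ has a gauge $(S_n)$. Then there are $m\in\mathbb N$, a compact metric space $P$ with a probability measure μ of full support, and finite-valued Borel maps $G_n:P\to S_m$ with the following property. For each $x\in X$, $G_n(t)(x)\to0$ for all $t$ outside a μ-null $F_\sigma$ set.*

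*Proof.* **Step 1: a compact set.** By Lemma 5, the dual ball contains a sequence with no convergent subsequence. Let $L_0$ be its set of cluster points. The closure of the sequence is compact and differs from $L_0$ by a countable set. A $G_\delta$ point of $L_0$ would therefore have a countable base in this closure, and would be the limit of a subsequence. So $L_0$ has no $G_\delta$ points.

Let $O_m$ be the union of the relatively open sets $U\subseteq L_0$ with $(U-U)\cap S_m=\emptyset$. Any point of $\bigcap_mO_m$ would be a $G_\delta$ point. By Baire's theorem, some $O_m$ is not dense. Let $L$ be the closure of a nonempty open subset of $L_0$ that misses $O_m$. Then
$$(U-U)\cap S_m\ne\emptyset\quad\text{for every nonempty relatively open }U\subseteq L.\tag{7}$$

**Step 2: a measure.** We recursively choose vectors $x_\alpha$ and consistent Radon probabilities $\mu_\alpha$ on $\pi_\alpha[L]$, where $\pi_\alpha(f)=(f(x_\xi))_{\xi<\alpha}$. We start with the one-point space and take inverse limits at limit stages.

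For countable α and $x\in X$, let $x^+(t)$ and $x^-(t)$ be the maximum and minimum of $f(x)$ over $f\in L\cap\pi_\alpha^{-1}(t)$. These functions are upper and lower semicontinuous, respectively. If $x^+=x^-$ holds $\mu_\alpha$-almost everywhere for each $x$, stop. Otherwise choose $x_\alpha$ for which this fails, and let $\mu_{\alpha+1}$ be the average of the images of $\mu_\alpha$ under the two maps $t\mapsto(t,x_\alpha^\pm(t))$.

Suppose that the recursion lasts ω₁ steps. Lift $\mu_{\omega_1}$ to a Radon probability ν on $L$, and put
$$r_\alpha(f)=f(x_\alpha)-\tfrac12(x_\alpha^++x_\alpha^-)(\pi_\alpha f).$$
In $L_2(\nu)$, the function $r_\alpha$ is nonzero and is orthogonal to all bounded Borel functions of $\pi_\alpha$. It is itself a bounded Borel function of $\pi_{\alpha+1}$. So the $r_\alpha$ are pairwise orthogonal. Define
$$g_\alpha(x)=\|r_\alpha\|_2^{-1}\int f(x)\,r_\alpha(f)\,d\nu(f).$$
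Then $g_\alpha(x_\alpha)=\|r_\alpha\|_2\ne0$. By Bessel's inequality, $(g_{\alpha_j})_j$ is null whenever the indices $\alpha_j$ are distinct. But some $S_n$ contains $g_\alpha$ for infinitely many α, which is impossible.

**Step 3: the maps.** The recursion therefore stops at some countable α. Put $\mu=\mu_\alpha$, let $P$ be its support, and fix a metric on $\pi_\alpha[L]$.

For each $n$, partition $P$ into finitely many nonempty Borel sets of diameter less than $1/n$. For each cell, (7) gives $a,b\in L$ such that $a-b\in S_m$ and both $\pi_\alpha a$ and $\pi_\alpha b$ are within $1/n$ of the cell. Let $G_n=a-b$ on that cell.

By semicontinuity, $G_n(t)(x)\to0$ whenever $x^+(t)=x^-(t)$. The set $\{x^+>x^-\}$ is $F_\sigma$ and μ-null. ∎

**Lemma 7.** *If $\operatorname{dens}X=\omega_1$ and condition (b) of Theorem B holds, then $X^*$ has no gauge.*

*Proof.* If 𝔰 > ω₁, compact spaces of weight ω₁ are sequentially compact, and Lemma 5 applies to the dual ball.

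In the other cases, suppose there is a gauge and apply Lemma 6. Fix a dense set $Z\subseteq X$ of size ω₁. It suffices to find a sequence in the bounded set $S_m$ that tends to zero on $Z$.

The exceptional sets in Lemma 6 are null. They are also meager, because μ has full support. If cov(𝓜) > ω₁ or cov(𝓝) > ω₁, some $t\in P$ avoids the exceptional sets of all $x\in Z$. Then $(G_n(t))_n$ is the required sequence.

Finally, suppose cov\*(𝒵) > ω₁. Choose a finite list of values of $G_n$ whose empirical distribution is within $1/n$ of the law of $G_n$ in total variation. Concatenate these lists. Repeat the $n$-th list often enough that the length of the next list is at most $1/n$ of the total length so far. Call the resulting sequence $(g_k)$.

By dominated convergence, $\int|G_n(t)(x)|\,d\mu\to0$. So the Cesàro means of $|g_k(x)|$ tend to zero, and each set $\{k:|g_k(x)|\ge1/j\}$ has density zero. Some infinite set is almost disjoint from all these sets, for $x\in Z$ and $j\ge1$. It indexes the required subsequence. ∎

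**Lemma 8.** *Assume PID and $\operatorname{dens}X=\omega_1<\mathfrak b$. If there are functionals as in Lemma 4, then $X$ has an uncountable biorthogonal system and a quotient with a monotone basis of length ω₁.*

*Proof.* Fix a dense set $Z\subseteq X$ of size ω₁. Let $\mathcal J$ consist of the countable sets $A\subseteq\omega_1$ with $\sum_{\alpha\in A}|f_\alpha(x)|<\infty$ for all $x\in Z$.

This is a P-ideal. Indeed, given enumerated sets $A_k\in\mathcal J$, choose $d_x(k)$ so that the sum over $A_k$ beyond position $d_x(k)$ is less than $2^{-k}$. A function eventually dominating every $d_x$ determines tails whose union is in $\mathcal J$.

Every infinite set $\{\alpha_j:j\in\mathbb N\}$ has an infinite subset in $\mathcal J$. To see this, choose $d_x(k)$ with $|f_{\alpha_j}(x)|<2^{-k}$ for $j\ge d_x(k)$, and take $\{\alpha_{d(k)}:k\in\mathbb N\}$ for an increasing $d$ that eventually dominates every $d_x$. So the first alternative of PID holds. After passing to an uncountable subfamily, we have $\sum_\alpha|f_\alpha(x)|<\infty$ for all $x\in\operatorname{span}Z$.

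**The system.** Choose $x_\alpha\in\operatorname{span}Z$ with $\|x_\alpha\|\le2$ and $f_\alpha(x_\alpha)=1$. Choose finite sets $F_\alpha$ with $\sum_{\gamma\notin F_\alpha}|f_\gamma(x_\alpha)|\le\frac12$. The free set theorem for finite set mappings gives an uncountable Γ with $F_\alpha\cap\Gamma=\{\alpha\}$ for all $\alpha\in\Gamma$.

Define $U:\ell_1(\Gamma)\to X$ by $Ue_\alpha=x_\alpha$, and put $Tx=(f_\gamma(x))_{\gamma\in\Gamma}$. Then $TU$ is an operator on $\ell_1(\Gamma)$ with $\|TU-I\|\le\frac12$. The bounded vectors $y_\alpha=U(TU)^{-1}e_\alpha$ are biorthogonal to $(f_\alpha)_{\alpha\in\Gamma}$.

**The quotient.** For $x\in Z$ we have $x-\sum_{\alpha\in\Gamma} f_\alpha(x)y_\alpha\in\ker T$. After passing to $X/\ker T$ and reindexing, we may assume that $(y_\alpha)_{\alpha<\omega_1}$ has dense span.

We choose an increasing sequence $(\gamma_\xi)_{\xi<\omega_1}$. Given $\Gamma_\xi=\{\gamma_\zeta:\zeta<\xi\}$, put $N_\xi=\overline{\operatorname{span}}\{y_\alpha:\alpha\notin\Gamma_\xi\}$. There are only countably many rational combinations $u$ of $\{y_\alpha:\alpha\in\Gamma_\xi\}$. So countably many of the vectors spanning $N_\xi$ suffice to compute all the distances $\operatorname{dist}(u,N_\xi)$. Choose $\gamma_\xi$ above their indices and above $\Gamma_\xi$.

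Let $N$ be the closed span of the $y_\alpha$ whose indices are never chosen. For $u$ as above and $v\in\operatorname{span}\{y_{\gamma_\zeta}:\zeta\ge\xi\}$,
$$\operatorname{dist}(u,N)=\operatorname{dist}(u,N_\xi)\le\operatorname{dist}(u+v,N).$$
The vectors $y_{\gamma_\xi}+N$ are nonzero and have dense span in $X/N$. By this inequality they form a monotone basis. ∎

**Proof of Theorem B.** If $X$ has density ω₁, then Lemma 5 or Lemma 7 excludes a gauge, and Lemmas 4 and 8 finish the proof.

In general, by the Hahn–Banach theorem, it suffices to find a biorthogonal system in a subspace of density ω₁. Under (b), any such subspace will do.

Under (a), let $K$ be the given set. A sequentially compact $K\subseteq X^*$ is bounded, and it is metrizable exactly when the seminorm $\sup_{f\in K}|f(x)|$ is separable. Choose a subspace $Y$ of density ω₁ on which this seminorm is nonseparable. Then $\{f|Y:f\in K\}$ witnesses (a) for $Y$. ∎

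## 4. Examples from 𝔟 = ω₁

We attach a scalar weight, which may be negative, to Todorcevic's construction in [T1, Chapter 2].

Fix an unbounded $<^*$-increasing sequence $(a_\alpha)_{\alpha<\omega_1}$ of increasing functions in $\omega^\omega$. Fix injections $e_\beta:\beta\to\omega$ such that $\{e_\beta|\delta:\delta\le\beta<\omega_1\}$ is countable for each $\delta<\omega_1$. The usual construction of an Aronszajn tree provides these. Put
$$\Delta(\alpha,\beta)=\min\{n:a_\alpha(n)\ne a_\beta(n)\},\qquad H(\beta)=\{\alpha<\beta:e_\beta(\alpha)\le a_\beta(\Delta(\alpha,\beta))\}.$$
For each $n$, only finitely many $\alpha\in H(\beta)$ have $\Delta(\alpha,\beta)=n$.

**Lemma 9** (Todorcevic). *Let $b^\xi_1<\dots<b^\xi_k$, for $\xi<\omega_1$, be pairwise disjoint tuples of countable ordinals. Then there are $\xi<\eta$ with $b^\xi_i\in H(b^\eta_i)$ for all $i$.*

*Proof.* Regard the tuples as points of $(\omega^\omega)^k$. Choose $\xi_0$ so that the tuples with $\xi<\xi_0$ are dense among them, and choose δ above all their entries.

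Restrict to an uncountable set of $\eta>\xi_0$ on which all entries are at least δ and each $e_{b_i^\eta}|\delta$ is independent of η. We may also assume that $a_{b_1^\eta}(n)\le a_{b_i^\eta}(n)$ for all $i$ and all $n\ge m$, with $m$ fixed.

By unboundedness, there are $n\ge m$ and a sequence $(\eta_j)$ with $a_{b_1^{\eta_j}}(n)\to\infty$. Pass to a subsequence such that for each $i$ there is $n_i\le n$ for which $a_{b_i^{\eta_j}}|n_i$ is constant in $j$ and $a_{b_i^{\eta_j}}(n_i)\to\infty$. By density, some $\xi<\xi_0$ has these same initial segments. For large $j$, we have $\Delta(b_i^\xi,b_i^{\eta_j})=n_i$ and $b^\xi_i\in H(b^{\eta_j}_i)$ for every $i$. ∎

Fix $\lambda\in[-1,1]$. A *cylinder* is a set $[s]=\{\gamma:s\subseteq a_\gamma\}$ with $s\in\omega^{<\omega}$. For each β, choose pairwise disjoint cylinders $W_{\alpha\beta}\ni\alpha$, for $\alpha\in H(\beta)$, of length greater than $\Delta(\alpha,\beta)$. Define functions on ω₁ recursively by
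$$u_\beta=1_{\{\beta\}}+\lambda\sum_{\alpha\in H(\beta)}1_{W_{\alpha\beta}}u_\alpha.$$
Then $u_\beta$ is supported in $[0,\beta]$ and $u_\beta(\beta)=1$. Each of its other values is $0$ or $\lambda^j$ for some $j\ge1$. Let $X_\lambda\subseteq\ell_\infty(\omega_1)$ be the closed span of the functions $1_{[s]}u_\beta$. This space is nonseparable, and its elements have countable support.

**Lemma 10.** *The evaluations $\delta_\beta$ identify $X_\lambda^*$ isometrically with $\ell_1(\omega_1)$. Moreover, for every $x\in X_\lambda$ and every β,*
$$x(\alpha)\to\lambda x(\beta)\quad\text{as }\Delta(\alpha,\beta)\to\infty\text{ with }\alpha\in H(\beta).\tag{8}$$

*Proof.* For all γ and β, we claim that $u_\gamma=u_\gamma(\beta)u_\beta$ on some cylinder containing β. We use induction on γ. The case $\beta=\gamma$ is trivial. If $\beta\in W_{\alpha\gamma}$, apply the induction hypothesis to α. Otherwise a small cylinder around β misses γ and every $W_{\alpha\gamma}$, so $u_\gamma$ vanishes on it. This proves the claim. Since $u_\beta=\lambda$ on $H(\beta)$, (8) holds for the generators, and hence on $X_\lambda$.

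Put $v_{\beta,n}=1_{[a_\beta|n]}u_\beta$. The differences $v_{\beta,n}-v_{\beta,n+1}$ have disjoint supports and norm at most one. So for $f\in X_\lambda^*$ the limit $c_\beta=\lim_nf(v_{\beta,n})$ exists. For finitely many distinct β and large $n$, the $v_{\beta,n}$ have disjoint supports. Hence $\sum|c_\beta|\le\|f\|$.

The functional $g=f-\sum c_\beta\delta_\beta$ satisfies $g(v_{\beta,n})\to0$ for every β. Each difference $v_{\beta,n}-v_{\beta,n+1}$ is a finite combination of generators with index below β. The same is true of each $1_{[s]}u_\beta$ with $s\not\subseteq a_\beta$. By induction on β, $g$ vanishes on all generators. So $f=\sum c_\beta\delta_\beta$ and $\|f\|=\sum|c_\beta|$. ∎

**Lemma 11.** *Let $(x_\xi,f_\xi)_{\xi<\omega_1}$ in $X_\lambda\times X_\lambda^*$ satisfy $f_\xi(x_\xi)=1$. For every $\theta>0$ there are $\xi<\eta$ with*
$$|f_\xi(x_\eta)-\lambda-(1-\lambda)f_\eta(x_\xi)|\le7\theta.$$

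*Proof.* We pass to uncountable subsequences several times. First assume $\|x_\xi\|\le C$. Approximate each $f_\xi$ within $\theta/C$ by a finitely supported rational functional $g_\xi$. By the Δ-system lemma, we may assume that
$$g_\xi=r+\sum_{i=1}^kc_i\delta_{b_i^\xi},$$
where $r$ and the $c_i$ are fixed and the tuples $b^\xi$ are pairwise disjoint. We may also assume that $b^\eta$ lies above the support of $x_\xi$ for $\xi<\eta$, and that the numbers $r(x_\xi)$ lie within θ of each other.

By (8), we may fix $N$ such that
$$\sum_i|c_i|\,|x_\eta(\alpha_i)-\lambda x_\eta(b^\eta_i)|\le\theta$$
whenever $\alpha_i\in H(b_i^\eta)$ and $\Delta(\alpha_i,b_i^\eta)\ge N$ for all $i$. Finally, assume that each $a_{b_i^\eta}|N$ is independent of η.

Take $\xi<\eta$ from Lemma 9. (If $k=0$, any pair will do.) Then
$$g_\eta(x_\xi)=r(x_\xi),\qquad|g_\xi(x_\eta)-\lambda g_\eta(x_\eta)-(1-\lambda)r(x_\eta)|\le\theta.$$
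Replacing $r(x_\eta)$ by $g_\eta(x_\xi)$ costs at most $2\theta$. Replacing the $g$'s by the $f$'s costs at most $4\theta$. ∎

**Proof of Theorem C.** (1) Take $\lambda=-1$. For a semi-biorthogonal sequence, Lemma 11 would give $\xi<\eta$ with $f_\xi(x_\eta)<0$. So $X_{-1}$ has no support set.

(2) Take $\lambda=2\varepsilon/(1+\varepsilon)$. If there is an uncountable τ-biorthogonal system, Lemma 11 gives $\lambda\le\tau+(1-\lambda)\tau$. That is, $\tau\ge\lambda/(2-\lambda)=\varepsilon$.

For the existence of an ε-biorthogonal system, note that $u_0=1_{\{0\}}$. For $0<\beta<\omega_1$, put
$$x_\beta=u_\beta+(1-u_\beta(0))u_0,\qquad f_\beta=(1+\varepsilon)\delta_\beta-\varepsilon\delta_0.$$
Then $f_\beta(x_\beta)=1$. For distinct nonzero $\alpha,\beta$ we have $0\le u_\beta(\alpha)\le\lambda$, so
$$f_\alpha(x_\beta)=(1+\varepsilon)u_\beta(\alpha)-\varepsilon\in[-\varepsilon,\varepsilon].\qquad∎$$

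## References

- [BV] J. Borwein, J. Vanderwerff, *Banach spaces that admit support sets*, Proc. Amer. Math. Soc. 124 (1996).
- [Br] C. Brech, *Combinatorics in nonseparable Banach spaces*, lecture 3, Summer School on Topics in Banach Space Theory, Castro Urdiales, July 2026.
- [BK] C. Brech, P. Koszmider, *Thin-very tall compact scattered spaces which are hereditarily separable*, arXiv:1005.3528.
- [Ch] J. Chaber, *Conditions which imply compactness in countably compact spaces*, Bull. Acad. Polon. Sci. 24 (1976).
- [DLT] P. Dodos, J. Lopez-Abad, S. Todorcevic, *Banach spaces and Ramsey Theory: some open problems*, arXiv:1006.2668.
- [DJ] M. Džamonja, I. Juhász, *CH, a problem of Rolewicz and bidiscrete systems*, arXiv:0910.3091.
- [K1] P. Koszmider, *On a problem of Rolewicz about Banach spaces that admit support sets*, J. Funct. Anal. 257 (2009).
- [K2] P. Koszmider, *Some topological invariants and biorthogonal systems in Banach spaces*, Extracta Math. 26 (2011); arXiv:1209.4332.
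- [KP] M. Krupski, G. Plebanek, *A dichotomy for the convex spaces of probability measures*, Topology Appl. 158 (2011).
- [L] F. Lopez, *Banach spaces from a construction scheme*, arXiv preprint, 2016.
- [LT] J. Lopez-Abad, S. Todorcevic, *Generic Banach spaces and generic simplexes*, J. Funct. Anal. 261 (2011).
- [RT] D. Raghavan, S. Todorcevic, *Combinatorial dichotomies and cardinal invariants*, arXiv:1305.5783.
- [R] S. Rolewicz, *On convex sets containing only points of support*, Comment. Math., Special Issue 1 (1978).
- [T1] S. Todorcevic, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.
- [T2] S. Todorcevic, *Biorthogonal systems and quotient spaces via Baire category methods*, Math. Ann. 335 (2006).
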